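# A Short Proof of Exel's Theorem on KMS States for Finite Index Endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an injective unital endomorphism of a unital C\*-algebra $A$, and let $E$ be a conditional expectation of index-finite type onto its range, with $E(ab)=E(ba)$. Exel determined the KMS$_\beta$ states of the associated crossed product for the gauge action given by a central element $h>1$. They are the states $\phi\circ G$, where $G$ is a canonical conditional expectation onto $A$ and
$$\phi(a)=\phi\big(\mathcal L(h^{-\beta}\operatorname{ind}(E)a)\big),\qquad \mathcal L=\alpha^{-1}\circ E.$$
We give a short self-contained proof, including the construction of $G$. The hypothesis on $E$ forces $A$ to be commutative, $G$ is the diagonal of a matrix representation, and the KMS condition follows from one identity between diagonal entries.

## 1. Introduction

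In [E1] Exel attached to an endomorphism $\alpha$ of a C\*-algebra $A$ and a transfer operator $\mathcal L$ a crossed product $A\rtimes_{\alpha,\mathcal L}\mathbb N$, generated by $A$ and one further element $S$. The main theorem of the sequel, [E2: 9.6], describes the KMS states of this algebra when $E=\alpha\circ\mathcal L$ is a tracial conditional expectation of index-finite type. The purpose of this note is to derive that result (Theorem 4.5 below) directly from the definitions.

The original proof builds a tower of basic constructions and uses higher order redundancies to identify the crossed product with a second one. It then assembles an expectation $G$ onto $A$ along the tower, and checks the KMS condition on pairs of monomials.

Two other routes are now available. One may realize the crossed product as a Cuntz–Pimsner algebra [BrR] and apply the theorems of Laca and Neshveyev [LN: 2.1, 2.5]. Their states are obtained by inducing traces to the Fock module, perturbing the dynamics, taking a weak\* limit and descending from the Toeplitz algebra. The expectation $G$ then has to be supplied separately. Alternatively, for covering maps one may identify the crossed product with a groupoid algebra [EV: 9.1], by means of a gauge-invariant uniqueness theorem, and use the description of KMS states by quasi-invariant measures [R: II.5.4], [KR: 3.2]. For scalar $h$ see also [PWY] and [AHR].

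The proof given here needs no isomorphism or uniqueness theorem, no induced traces and no limits of states. Its first step is the remark that the hypothesis $E(ab)=E(ba)$, offered in [E2] as a weakening of commutativity, is equivalent to commutativity (Proposition 3.1). The crossed product therefore acts by explicit matrices, and we may take $G$ to be the diagonal. We never need to know whether this representation is faithful.

The second step (Theorem 3.4) is the identity
$$G(wS)=\mathcal L\big(\operatorname{ind}(E)\,G(Sw)\big),$$
valid for *every* $w$ in the crossed product. It is a fibrewise form of $\operatorname{Tr}(wS)=\operatorname{Tr}(Sw)$, and it gives the KMS condition for $\phi\circ G$ at the generator $S$ in one line. Finally, an arbitrary KMS state $\psi$ is handled by subtracting $\psi\circ G$, which is by then known to be a KMS state too.

Several ingredients are borrowed. The representation is that of Carlsen and Silvestrov [CS: Proposition 4, Lemma 5], who observed that its diagonal agrees with Exel's $G$. Bardadyn, Kwaśniewski and Lebedev [BKL] used it, for much more general transfer operators, to construct an expectation. The elementary facts of Section 2 and the computations in (4.4) are adapted from [E2], and testing the KMS condition on generators is a familiar device. All of these are proved below. What we add is the reduction (3.1) and the use of the identity above, which replaces both the calculation in [E2: 9.2] and its groupoid counterpart in [R: II.5.4].

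The proof occupies Sections 2–4. Section 5, which is not needed for it, gives a short construction of $G$ when $E$ is not tracial.

## 2. Crossed products

The following will be in force until the end of Section 4.

**2.1. Standing Hypotheses.**

(i) $A$ is a unital C\*-algebra and $\alpha$ is an injective \*-endomorphism of $A$ with $\alpha(1)=1$.

(ii) $E:A\to\alpha(A)$ is a conditional expectation of index-finite type. That is, there are $u_1,\dots,u_r\in A$ such that $a=\sum_i u_iE(u_i^*a)$ for all $a\in A$.

(iii) $h$ is a self-adjoint central element of $A$, and $h\ge c$ for some real number $c>1$.

(iv) $E(ab)=E(ba)$ for all $a,b\in A$.

We write
$$\mathcal L=\alpha^{-1}\circ E,\qquad I=\operatorname{ind}(E)=\sum_i u_iu_i^*,\qquad a^{[n]}=a\,\alpha(a)\cdots\alpha^{n-1}(a),\qquad a^{[0]}=1.$$

**2.2. Definition.** [E1] Let $\mathcal T$ be the universal unital C\*-algebra generated by a unital \*-homomorphic image of $A$ and an element $S$ such that
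$$Sa=\alpha(a)S,\qquad S^*aS=\mathcal L(a),\qquad \forall a\in A.$$
A *redundancy* is a pair $(a,k)$, with $a\in A$ and $k\in\overline{\operatorname{span}}\,ASS^*A$, such that $(a-k)AS=0$. The crossed product $B=A\rtimes_{\alpha,\mathcal L}\mathbb N$ is obtained by dividing $\mathcal T$ by the closed ideal generated by all such differences $a-k$.

We keep the symbols $a$ and $S$ for their images in $B$. That $A$ embeds in $B$ will be shown in (3.3). Elements of the form $aS^nS^{*m}b$, with $a,b\in A$ and $n,m\geq0$, will be called *monomials*.

**2.3. Proposition.** (i) *The monomials span a dense \*-subalgebra of $\mathcal T$, and hence a dense \*-subalgebra $B_0$ of $B$.*

(ii) *The pair $(1,\sum_i u_iSS^*u_i^*)$ is a redundancy, so $\sum_i u_iSS^*u_i^*=1$ in $B$.*

*Proof.* The span of the monomials contains $1$ and is stable under left multiplication by $A$ and $S$. It is also stable under left multiplication by $S^*$, because $S^*aS^n=\mathcal L(a)S^{n-1}$ for $n\ge1$ and $S^*aS^{*m}=S^{*(m+1)}\alpha^m(a)$. So it is the \*-algebra generated by $A$ and $S$. For (ii), note that
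$$\sum_i u_iSS^*u_i^*\,bS=\sum_i u_iE(u_i^*b)S=bS,\qquad\forall b\in A.\qquad\square$$

For real $t$ the element $h^{it}S$ satisfies the same relations as $S$, and this gives a one-parameter automorphism group of $\mathcal T$. These automorphisms fix $A$ pointwise and map $AS$ onto itself, so they preserve redundancies. They therefore descend to the *gauge action* $\sigma$ on $B$. The elements of $B_0$ are entire for $\sigma$, and for $z\in\mathbb C$ the map $\sigma_z$ is the algebra automorphism of $B_0$ determined by
$$\sigma_z(a)=a,\qquad \sigma_z(S)=h^{iz}S,\qquad \sigma_z(S^*)=S^*h^{-iz}.$$

## 3. The conditional expectation

**3.1. Proposition.** *$A$ is commutative.*

*Proof.* For $a,b\in A$ we have $\alpha(ab)=E\big(\alpha(a)\alpha(b)\big)=E\big(\alpha(b)\alpha(a)\big)=\alpha(ba)$, and $\alpha$ is injective. $\square$

Thus $A=C(X)$ for a compact Hausdorff space $X$, and $\alpha(a)=a\circ\theta$ for a continuous map $\theta:X\to X$.

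**3.2. Lemma.** *The fibres of $\theta$ are finite, $I\geq1$, and*
$$\mathcal L(a)(x)=\sum_{\theta(y)=x}\frac{a(y)}{I(y)},\qquad\forall a\in A,\quad\forall x\in X.$$

*Proof.* The state $a\mapsto\mathcal L(a)(x)$ is integration against a Radon probability measure $\mu_x$. Since $\int a\circ\theta\,d\mu_x=a(x)$ for all $a$, this measure is supported in $\theta^{-1}(x)$. Evaluating (2.1.ii) at a point $y$ of that fibre gives
$$a(y)=\int a\cdot\Big(\sum_i u_i(y)\,\overline{u_i}\Big)\,d\mu_x,\qquad\forall a\in A.$$
So the measure $\big(\sum_i u_i(y)\overline{u_i}\big)\mu_x$ is the unit point mass at $y$. Its value on $\{y\}$ is therefore $1=I(y)\,\mu_x(\{y\})$. Hence $I(y)\ge1$, the fibre has at most $\|I\|$ points, and the formula follows. $\square$

To get rid of periodic points we pass to
$$Y=X\times\mathbb Z,\qquad \tau(x,j)=(\theta(x),j-1).$$
We view $A$ as a closed subalgebra of $\ell^\infty(Y)$, consisting of functions of the first variable. Then $\alpha(a)=a\circ\tau$, and (3.2) holds with $(Y,\tau)$ in place of $(X,\theta)$. Let $\{e_y\}_{y\in Y}$ be the standard basis of $\ell^2(Y)$.

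**3.3. Proposition.** *There is a representation $\pi$ of $B$ on $\ell^2(Y)$ in which $A$ acts by multiplication and $S$ acts as the operator $V$ given by*
$$Ve_z=\sum_{\tau(y)=z}I(y)^{-1/2}e_y,\qquad V^*e_y=I(y)^{-1/2}e_{\tau(y)}.$$
*In particular $A$ embeds in $B$.*

*Proof.* The vectors $Ve_z$ have disjoint supports, and $\langle aVe_z,Ve_z\rangle=\mathcal L(a)(z)$ by (3.2). So $V$ is an isometry, with adjoint as stated, and $V^*aV=\mathcal L(a)$. Also $Va=\alpha(a)V$, because $\alpha(a)$ takes the constant value $a(z)$ on $\tau^{-1}(z)$. We thus get a representation $\pi$ of $\mathcal T$.

Given $y\in Y$, choose $b\in A$ equal to $I(y)^{1/2}$ at $y$ and to $0$ at the finitely many other points of $\tau^{-1}(\tau(y))$. Then $e_y=\pi(bS)e_{\tau(y)}$. It follows that $\pi(a-k)e_y=0$ for every redundancy $(a,k)$, so $\pi$ factors through $B$. $\square$

**3.4. Theorem.** *The formula $G(w)(y)=\langle\pi(w)e_y,e_y\rangle$ defines a conditional expectation $G:B\to A$, and*

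(i) *$G(aS^nS^{*m}b)=\delta_{nm}\,a\,(I^{[n]})^{-1}b$ for all $a,b\in A$ and $n,m\geq0$,*

(ii) *$G(wS)=\mathcal L\big(I\,G(Sw)\big)$ for all $w\in B$.*

*Proof.* The formula defines a positive contractive $A$-bimodule map from $B$ to $\ell^\infty(Y)$ which is the identity on $A$. We have
$$G(S^nS^{*m})(y)=\langle V^{*m}e_y,V^{*n}e_y\rangle,\qquad V^{*n}e_y=I^{[n]}(y)^{-1/2}e_{\tau^n(y)}.$$
Since $\tau^n(y)\ne\tau^m(y)$ for $n\neq m$, this gives (i). By (2.3.i) the range of $G$ then lies in $A$. As for (ii), for every $z\in Y$,
$$G(wS)(z)=\sum_{\tau(y)=z}I(y)^{-1/2}\langle\pi(w)e_y,e_z\rangle=\sum_{\tau(y)=z}\langle\pi(w)e_y,V^*e_y\rangle=\sum_{\tau(y)=z}G(Sw)(y),$$
and the last sum is $\mathcal L\big(I\,G(Sw)\big)(z)$ by (3.2). $\square$

By (i), $G$ is the expectation of [E2: 8.9].

## 4. KMS states

Fix $\beta>0$ and put $g=h^{-\beta}$. A state $\psi$ on $B$ is a KMS$_\beta$ state for $\sigma$ when
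$$\psi(vw)=\psi\big(w\,\sigma_{i\beta}(v)\big),\qquad\forall w\in B,\tag{4.1}$$
for every $v\in B_0$. (Any dense invariant \*-subalgebra of entire elements gives the same notion [BR: 5.3.1, 5.3.7].) We shall compare these states with the states $\phi$ on $A$ that satisfy
$$\phi(a)=\phi\big(\mathcal L(gIa)\big),\qquad\forall a\in A.\tag{4.2}$$

**4.3. Proposition.** *If a state $\phi$ on $A$ satisfies (4.2), then $\psi=\phi\circ G$ is a KMS$_\beta$ state.*

*Proof.* The elements $v\in B_0$ satisfying (4.1) form an algebra, since for two of them
$$\psi(vv'w)=\psi\big(v'w\,\sigma_{i\beta}(v)\big)=\psi\big(w\,\sigma_{i\beta}(vv')\big).$$
So it suffices to treat $v\in A$, $v=S$ and $v=S^*$.

For $v\in A$ we have $\psi(vw)=\phi(vG(w))=\phi(G(w)v)=\psi(wv)$.

For $v=S$, (3.4.ii) and (4.2) give
$$\psi(wgS)=\phi\big(\mathcal L(I\,G(Swg))\big)=\phi\big(\mathcal L(gI\,G(Sw))\big)=\phi\big(G(Sw)\big)=\psi(Sw).$$

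For $v=S^*$, replace $w$ by $w^*g^{-1}$ in the last line and take complex conjugates. This gives $\psi(S^*w)=\psi(g^{-1}wS^*)$, which equals $\psi(wS^*g^{-1})$ by the first case. $\square$

**4.4. Proposition.** *If $\psi$ is a KMS$_\beta$ state, then $\phi=\psi|_A$ satisfies (4.2) and $\psi=\phi\circ G$.*

*Proof.* By (2.3.ii), (4.1) and (3.1),
$$\phi(a)=\sum_i\psi(au_iS\cdot S^*u_i^*)=\sum_i\psi(S^*u_i^*\,au_i\,gS)=\phi\big(\mathcal L(gIa)\big).$$
So (4.3) applies, and $\omega=\psi-\phi\circ G$ is a bounded self-adjoint functional which satisfies (4.1) and vanishes on $A$.

Note that $\sigma_{i\beta}(S^p)=g^{[p]}S^p$. Taking $v=aS^p$ and $w=1$ in (4.1) we get
$$\omega\big(a(1-g^{[p]})S^p\big)=0,\qquad\forall a\in A.$$
For $p\geq1$ the element $1-g^{[p]}$ is invertible, since $\|g^{[p]}\|\le c^{-\beta p}<1$. Hence $\omega$ vanishes on $AS^p$ for every $p\ge0$. For $n\ge m$ it follows that
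$$\omega(aS^n\cdot S^{*m}b)=\omega\big(S^{*m}\,ba\,g^{[n]}S^n\big)=\omega\big(\mathcal L^m(ba\,g^{[n]})\,S^{n-m}\big)=0.$$
Taking adjoints covers the case $n<m$, so $\omega=0$ by (2.3.i). $\square$

We have arrived at Exel's theorem.

**4.5. Theorem.** [E2: 9.6] *Assume (2.1), and let $\sigma$ be the one-parameter automorphism group of $A\rtimes_{\alpha,\mathcal L}\mathbb N$ which fixes $A$ pointwise and satisfies $\sigma_t(S)=h^{it}S$. For every $\beta>0$, restriction to $A$ maps the KMS$_\beta$ states for $\sigma$ bijectively onto the states $\phi$ on $A$ such that*
$$\phi(a)=\phi\big(\mathcal L(h^{-\beta}\operatorname{ind}(E)\,a)\big),\qquad\forall a\in A.$$
*Every such $\phi$ is a trace, and the inverse map is $\phi\mapsto\phi\circ G$, with $G$ as in (3.4).*

*Proof.* Combine (4.3) and (4.4) with the equality $(\phi\circ G)|_A=\phi$. All states on $A$ are traces by (3.1). $\square$

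## 5. The non-commutative case

Two of the results which lead to the main theorem in [E2], namely the existence of $G$ [E2: 8.9] and the criterion [E2: 9.2], are proved there without (2.1.iv). We close by showing that they too can be obtained without the tower.

Assume only (2.1.i–iii), which is all that Section 2 used. We quote two facts. First, $I$ is central and invertible [W: 1.2.8, 2.3.1]. Second, $\mathcal T$ has a Fock representation [E1: proof of 3.4] on $\bigoplus_{n\ge0}M_n$. Here $M_n$ is the Hilbert $A$-module obtained from $A$ by setting $a\cdot b=a\alpha^n(b)$ and $\langle a,b\rangle=\mathcal L^n(a^*b)$. The algebra $A$ acts by left multiplication, and $S$ acts by $\alpha:M_n\to M_{n+1}$.

**5.1. Proposition.** *Under (2.1.i–iii), $A$ embeds in $B$ and there is a conditional expectation $G:B\to A$ satisfying (3.4.i) and (3.4.ii).*

*Proof.* Let $G_0:\mathcal T\to A$ be the compression to $M_0=A$, and define completely positive maps recursively by
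$$G_{N+1}(w)=I^{-1}\sum_{i,j}u_i\,\alpha\big(G_N(S^*u_i^*wu_jS)\big)\,u_j^*.$$
We claim that for $w=aS^nS^{*m}b$ one has $G_N(w)=a(I^{[n]})^{-1}b$ if $n=m\le N$, and $G_N(w)=0$ otherwise. This is clear for $N=0$. For the inductive step we use $\sum_iu_iE(u_i^*a)=a=\sum_jE(au_j)u_j^*$ and distinguish three cases.

- If $n=m=0$, then $G_{N+1}(w)=I^{-1}\sum_{i,j}u_iE(u_i^*wu_j)u_j^*=w$.
- If $n>m=0$, then $S^*u_i^*wu_jS\in AS^n$, so $G_{N+1}(w)=0$. The case $m>n=0$ follows by taking adjoints.
- If $n,m\ge1$, then $S^*u_i^*wu_jS=\mathcal L(u_i^*a)S^{n-1}S^{*(m-1)}\mathcal L(bu_j)$, so $G_{N+1}(w)=a\,I^{-1}\alpha\big(G_N(S^{n-1}S^{*(m-1)})\big)\,b$.

This proves the claim. The $G_N$ are thus unital, hence contractive, and they converge pointwise to a positive $A$-bimodule map $G:\mathcal T\to A$ satisfying (3.4.i).

Put $q=1-\sum_iu_iSS^*u_i^*\in\mathcal T$. Every redundancy satisfies $a-k=(a-k)q$ (cf. [EV: 7.2]), so $G$ descends to $B$ provided that it vanishes on the closed ideal generated by $q$. As $qAS=0=S^*Aq$, this ideal is the closed span of the elements $aS^nqS^{*m}b$. Since $I^{[n+1]}=I^{[n]}\alpha^n(I)$ commutes with $\alpha^n(A)$,
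$$G(S^nqS^{*m})=\delta_{nm}\Big((I^{[n]})^{-1}-\sum_i\alpha^n(u_i)\,(I^{[n+1]})^{-1}\alpha^n(u_i^*)\Big)=0.$$
So $G$ descends, and $A$ embeds in $B$ because $G(a)=a$.

Finally, for $w=aS^nS^{*m}b$ both sides of (3.4.ii) vanish unless $m=n+1$, and in that case both equal $a(I^{[n]})^{-1}\mathcal L(b)$. $\square$

For related constructions of expectations on Cuntz–Pimsner algebras see [KPW: 2.6] and [RRS].

**5.2. Corollary.** [E2: 9.2] *Under (2.1.i–iii), let $\phi$ be a state on $A$. Then $\phi\circ G$ is a KMS$_\beta$ state if and only if $\phi$ is a trace satisfying (4.2). Here $c>0$ is enough.*

*Proof.* If $\phi$ is such a trace, the proof of (4.3) applies unchanged. Conversely, (4.1) with $v,w\in A$ shows that $\phi$ is a trace, and (4.1) with $v=S$ and $w=S^*Ia$ is (4.2). $\square$

## References

Numbered references follow the arXiv versions where these exist.

[AHR] Z. Afsar, A. an Huef and I. Raeburn, "KMS states on C\*-algebras associated to local homeomorphisms", arXiv:1402.5712.

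[BKL] K. Bardadyn, B. K. Kwaśniewski and A. V. Lebedev, "C\*-algebras associated to transfer operators for countable-to-one maps", arXiv:2202.03802.

[BR] O. Bratteli and D. W. Robinson, "Operator algebras and quantum statistical mechanics 2", 2nd ed., Springer, 1997.

[BrR] N. Brownlowe and I. Raeburn, "Exel's crossed product and relative Cuntz–Pimsner algebras", arXiv:math/0408324.

[CS] T. M. Carlsen and S. Silvestrov, "On the Exel crossed product of topological covering maps", arXiv:0811.0056.

[E1] R. Exel, "A new look at the crossed-product of a C\*-algebra by an endomorphism", Ergodic Theory Dynam. Systems 23 (2003), 1733–1750.

[E2] R. Exel, "Crossed-products by finite index endomorphisms and KMS states", J. Funct. Anal. 199 (2003), 153–188; arXiv:math/0105195.

[EV] R. Exel and A. Vershik, "C\*-algebras of irreversible dynamical systems", Canad. J. Math. 58 (2006), 39–63.

[KPW] T. Kajiwara, C. Pinzari and Y. Watatani, "Ideal structure and simplicity of the C\*-algebras generated by Hilbert bimodules", arXiv:math/9802067.

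[KR] A. Kumjian and J. Renault, "KMS states on C\*-algebras associated to expansive maps", Proc. Amer. Math. Soc. 134 (2006), 2067–2078.

[LN] M. Laca and S. Neshveyev, "KMS states of quasi-free dynamics on Pimsner algebras", J. Funct. Anal. 211 (2004), 457–482.

[PWY] C. Pinzari, Y. Watatani and K. Yonetani, "KMS states, entropy and the variational principle in full C\*-dynamical systems", arXiv:math/9912151.

[R] J. Renault, "A groupoid approach to C\*-algebras", Lecture Notes in Math. 793, Springer, 1980.

[RRS] A. Rennie, D. Robertson and A. Sims, "The extension class and KMS states for Cuntz–Pimsner algebras of some bi-Hilbertian bimodules", arXiv:1501.05363.

[W] Y. Watatani, "Index for C\*-subalgebras", Mem. Amer. Math. Soc. 83 (1990), no. 424.
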